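\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\sgn}{sgn}

\title{Simultaneous Bounds on Competitiveness and Regret\\ from One Work-Function Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andrew et al.\ showed that sublinear regret and a constant competitive ratio are
incompatible in smoothed online convex optimization. They also showed that, in
one dimension, the algorithm Randomly Biased Greedy nearly achieves both: it has
$\alpha$-unfair competitive ratio $(1+\theta)/\min\{\theta,\alpha\}$ and regret
$O(\max\{T/\theta,\theta\})$. We give a self-contained one-page proof of this
theorem. It rests on an exact identity: the work function at $y$ equals the sum
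of the minima of the cost functions, plus $\theta$ times the expected length of
the algorithm's own path extended to $y$. We also prove the incompatibility
theorem in a few lines.
\end{abstract}

\section{Introduction}

Andrew, Barman, Ligett, Lin, Meyerson, Roytman and Wierman~\cite{ABL} prove two
complementary results. We use the numbering of their 2015 arXiv version.
Their Theorem~2 says that no algorithm has both sublinear regret and a constant
competitive ratio. Their Theorem~7, which takes most of the technical work, says
that Randomly Biased Greedy (RBG) trades one measure against the other on the
line. We reprove both at full strength.

\paragraph{Previous results and proofs.}
The difficulty in Theorem~7 is to bound the expected movement of RBG. The proof
in~\cite[Appendix~F]{ABL} uses six auxiliary lemmas. It discretizes the
interval, splits each cost function into small monotone increments, and shows
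that each increment permits only one transition. It then applies a potential
function, and finally proves that the discrete algorithm and the discrete
optimum converge to the continuous ones.

The case $\theta=\alpha=1$ gives competitive ratio $2$. This improves the ratio
$3$ of Lin et al.~\cite{LWAT} and is optimal~\cite{AS}. Two other routes to the
ratio $2$ are known. Bansal et al.~\cite{BGK} update a probability density using
derivatives of the cost function, and analyze the update with a potential
function. Sellke~\cite{S} shows that the functional Steiner point of the work
function is $(d+1)$-competitive in dimension $d$.

Sellke's is the shortest earlier argument we know. It passes to continuous time,
differentiates the conjugate of the work function in time, and converts back to
discrete time. For $d=1$ the functional Steiner point is the \emph{mean} of the
point chosen by RBG. Since
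$|\E x_t-\E x_{t-1}|\le \E|x_t-x_{t-1}|$, a bound on the movement of the mean
does not by itself bound the movement of RBG.

\paragraph{What is new.}
The new ingredient is identity~\eqref{eq:main} below, which we have not found in
the literature. It gives the expected movement of RBG exactly, and it is proved
by evaluating consecutive work functions at one point, the minimizer of the
current cost. This replaces all of~\cite[Appendix~F]{ABL}. The proof treats the
original algorithm one round at a time, with no discretization, splitting of
costs, continuous time, duality or smoothness assumption. It uses only
elementary properties of convex functions.

The guarantees themselves are due to~\cite{ABL}, as are the telescoping argument
in Step~1 and the instances in Section~\ref{sec:lower}; everything we use is
proved here. Step~2 is an instance of the classical representation of a convex
function of one variable as a mixture of distance functions. Choosing
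probabilities that are linear in work-function differences is familiar from
two-state task systems~\cite{BB}.

Andrew et al.\ also state two variants of the incompatibility theorem, their
Theorems~3 and~4. We prove the first. The second is false in the setting of its
proof, as Appendix~\ref{app:four} shows. Neither appendix is used in
Sections~\ref{sec:proof} and~\ref{sec:lower}.

\section{Model and statement}

Nonnegative convex functions $c_1,c_2,\dots$ on a convex set $F\subseteq\R_+^n$
are fixed in advance and revealed one at a time. The algorithm starts at $0$.
We write $x_t\in F$ for its action after seeing $c_1,\dots,c_t$; this is
$x^{t+1}$ in~\cite{ABL}. Movement is measured by a seminorm $\|\cdot\|$.
With lookahead $i\ge0$, the operating cost and the total cost are
\[
 H_i=\E\sum_{t=1}^T c_t(x_{t+i-1}),\qquad
 C_i=H_i+\E\sum_{t=1}^T\|x_{t+i-1}-x_{t+i-2}\|.
\]
The static and dynamic benchmarks are
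\[
 \OPT_s=\min_{y\in F}\sum_{t=1}^T c_t(y),\qquad
 \OPT^\alpha=\min_{\substack{y_1,\dots,y_T\in F\\ y_0=0}}\
   \sum_{t=1}^T\bigl(c_t(y_t)+\alpha\|y_t-y_{t-1}\|\bigr).
\]
The regret is $R_i=H_i-\OPT_s$, and the regret with switching costs is
$R_i'=C_i-\OPT_s$. The $\alpha$-unfair competitive ratio with lookahead $i$ is at
most $\rho$ if $C_i\le\rho\,\OPT^\alpha+O(1)$ on all inputs. The competitive
difference is $C_i-\OPT^\alpha$. The standard choices are $i=0$ for regret and
$i=1$ for the competitive ratio.

In one dimension we take, as in the analysis of~\cite{ABL}, a compact interval
$F=[0,D]$ and $G$-Lipschitz costs. (Appendix~\ref{app:dom} covers the other
closed intervals.) Every norm on $\R$ is a multiple of $|\cdot|$, so after
dividing all costs by $\|1\|$ we may assume $\|\cdot\|=|\cdot|$.

\paragraph{The algorithm RBG.}
Given $\theta\ge1$, define the \emph{work functions} on $F$ by
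\begin{equation}\label{eq:work}
 w_0(y)=\theta y,\qquad
 w_t(y)=\min_{z\in F}\bigl\{w_{t-1}(z)+c_t(z)+\theta|y-z|\bigr\}.
\end{equation}
Draw a single $r$ uniformly from $(-1,1)$. For each $t\ge0$, let $x_t$ minimize
\[
 Y_t(y)=w_t(y)+\theta r y
\]
over $F$. In particular $x_0=x_{-1}=0$. Write
$S=\E\sum_{t=1}^T|x_t-x_{t-1}|$, so that $C_1=H_1+S$.

\begin{theorem}\label{thm:rbg}
For every $\theta\ge1$, $T\ge1$ and $y\in F$, RBG satisfies
\begin{equation}\label{eq:main}
 w_T(y)=\sum_{t=1}^T\min c_t+\theta\bigl(S+\E|y-x_T|\bigr).
\end{equation}
Moreover, for every $\alpha\ge1$,
\begin{equation}\label{eq:bounds}
 C_1\le\frac{1+\theta}{\min\{\theta,\alpha\}}\,\OPT^\alpha
 \qquad\text{and}\qquad
 R_0'\le D\theta+G(G+1)D\,\frac{T}{\theta}.
\end{equation}
\end{theorem}

The bounds~\eqref{eq:bounds} are Theorem~7 of~\cite{ABL}, with explicit
constants. By Jensen's inequality they also hold for the deterministic algorithm
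that plays $\E x_t$.

\section{Proof of Theorem~\ref{thm:rbg}}\label{sec:proof}

Each $w_t$ is $\theta$-Lipschitz, being a minimum of $\theta$-Lipschitz
functions. By induction it is convex, being a partial minimum of a jointly convex
function. Unrolling~\eqref{eq:work} gives $\min w_T=\OPT^\theta$ and
$w_T(0)\le\sum_t c_t(0)$.

If $Y_t$ has two minimizers, then $w_t$ has slope $-\theta r$ on a whole
interval. This happens for only countably many $r$, which we discard. So $x_t$
is the unique minimizer of $Y_t$. It is monotone in $r$, hence measurable.

\paragraph{Step 1: the algorithm is greedy.}
Rewrite~\eqref{eq:work} as
\[
 Y_t(y)=\min_{z\in F}\Bigl\{Y_{t-1}(z)+c_t(z)
        +\theta\bigl(|y-z|+r(y-z)\bigr)\Bigr\}.
\]
Since $|r|<1$, the last term is zero for $y=z$ and positive otherwise.
Minimizing over $y$ as well shows that
\begin{equation}\label{eq:greedy}
 Y_t\ \text{ and }\ Y_{t-1}+c_t\
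 \text{ have the same minimum and the same unique minimizer } x_t .
\end{equation}
Hence $c_t(x_t)=\min Y_t-Y_{t-1}(x_t)\le\min Y_t-\min Y_{t-1}$. Sum over $t$, and
use $\min Y_0=0$ and $\E r=0$:
\begin{equation}\label{eq:hit}
 H_1\le\E\min_y Y_T(y)\le\min_y\E\,Y_T(y)=\min w_T=\OPT^\theta .
\end{equation}

\paragraph{Step 2: the work function is an expected distance.}
Let $w_t$ be differentiable at $y\in(0,D)$. Almost surely $Y_t'(y)\neq0$, and then
$y-x_t$ has the sign of $Y_t'(y)$, by convexity. Since $\E\sgn(s+r)=s$ for
$|s|\le1$,
\[
 \E\sgn(y-x_t)=\E\sgn\bigl(w_t'(y)+\theta r\bigr)=w_t'(y)/\theta .
\]
This holds for almost every $y$. Integrating in $y$ gives a constant $K_t$ such
that
\begin{equation}\label{eq:dist}
 w_t(y)=K_t+\theta\,\E|y-x_t|\qquad\text{for all }y\in F .
\end{equation}
Since $w_0(y)=\theta y$ and $x_0=0$, we have $K_0=0$.

\paragraph{Step 3: evaluate at a minimizer $m$ of $c_t$.}
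The convex functions $Y_{t-1}$ and $c_t$ are minimized at $x_{t-1}$ and $m$.
Projecting a point onto the segment between $x_{t-1}$ and $m$ therefore increases
neither function. By~\eqref{eq:greedy}, $x_t$ lies on this segment, so
\[
 |m-x_{t-1}|-|m-x_t|=|x_t-x_{t-1}| .
\]
The choice $z=m$ minimizes $c_t(z)$. It also minimizes $w_{t-1}(z)+\theta|m-z|$,
because $w_{t-1}$ is $\theta$-Lipschitz. Thus~\eqref{eq:work} gives
$w_t(m)=w_{t-1}(m)+\min c_t$. Substituting~\eqref{eq:dist} on both sides yields
\[
 K_t-K_{t-1}=\min c_t+\theta\,\E|x_t-x_{t-1}| .
\]
Hence $K_T=\sum_t\min c_t+\theta S$, and~\eqref{eq:dist} at time $T$ is the
identity~\eqref{eq:main}.

\paragraph{The competitive ratio.}
All terms in~\eqref{eq:main} are nonnegative, so
$\theta S\le\min w_T=\OPT^\theta$. Together with~\eqref{eq:hit},
\[
 C_1\le\Bigl(1+\frac1\theta\Bigr)\OPT^\theta
 \le\Bigl(1+\frac1\theta\Bigr)\max\Bigl\{1,\frac\theta\alpha\Bigr\}\OPT^\alpha
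 =\frac{1+\theta}{\min\{\theta,\alpha\}}\,\OPT^\alpha .
\]

\paragraph{The regret.}
Since $c_t(x_{t-1})\le c_t(x_t)+G|x_t-x_{t-1}|$, we have $C_0\le H_1+(G+1)S$.
Moving once to the best static point shows that
$H_1\le\OPT^\theta\le\OPT_s+D\theta$. Finally,~\eqref{eq:main} at $y=0$ gives
$\theta S\le\sum_t\bigl(c_t(0)-\min c_t\bigr)\le GDT$. These three inequalities
give the bound on $R_0'$. \qed

\section{Incompatibility}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Fix a seminorm on $\R^n$, $\alpha\ge1$ and $\gamma>0$. There are a segment $F$ and
two nonnegative affine functions $f,g$ on $F$ such that the following hold for
every deterministic or randomized online algorithm.
\begin{enumerate}
\item[(a)] On the sequence $f,g,f,g,\dots$, for all $i\ge0$ and $T\ge4$, either
 $R_i\ge T$ or $C_{i+1}\ge(\gamma+1)\OPT^\alpha+\gamma T$.
\item[(b)] On some fixed sequence of $f$'s and $g$'s,
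 $C_0\ge(\gamma+1)\OPT^\alpha+\gamma T$ for all $T$.
\end{enumerate}
\end{theorem}

The bound $(\gamma+1)\OPT^\alpha+\gamma T$ forces both a competitive ratio of at
least $\gamma$ and a competitive difference of at least $\gamma T$. So (a) and (b)
give Theorems~2 and~3 of~\cite{ABL}.

\begin{proof}
Choose a nonzero $v\in\R^n_+$ with $\alpha\|v\|\le1$, and let $L=8(\gamma+1)$. On
$F=\{sv:0\le s\le1\}$ put $f(sv)=Ls$ and $g=L-f$. For any sequence of $f$'s and
$g$'s, the midpoint of $F$ shows that $\OPT_s\le LT/2$. Moving to the zero of each
cost shows that $\OPT^\alpha\le T$. So a cost of at least $(2\gamma+1)T$ suffices
in both parts.

(a) For $1\le t<T$, the action $x_{t+i}$ is charged $c_{t+1}$ in $H_i$ and $c_t$ in
$H_{i+1}$. Since $c_t+c_{t+1}\equiv L$, we get $H_i+H_{i+1}\ge L(T-1)$. Therefore
\[
 R_i+C_{i+1}\ge L(T/2-1)\ge LT/4=T+(2\gamma+1)T .
\]

(b) The law of $x_{t-1}$ is determined by $c_1,\dots,c_{t-1}$. Since
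$f+g\equiv L$, we can choose $c_t\in\{f,g\}$ recursively, before the algorithm
runs, so that $\E c_t(x_{t-1})\ge L/2$. Then $C_0\ge LT/2\ge(2\gamma+1)T$.
\end{proof}

\appendix

\section{Other intervals}\label{app:dom}

Suppose $F$ has left endpoint $\ell>0$ and all paths still start at $0$. Compared
with the instance translated to have left endpoint $0$, each $Y_t$ changes by a
constant, the algorithm pays $\ell$ more, and $\OPT^\alpha$ grows by
$\alpha\ell$. So the competitive bound still holds, and the regret bound grows by
$\ell$.

The regret bound depends on the diameter of $F$, both here and in~\cite{ABL}. The
competitive bound also holds on $F=[0,\infty)$, as follows. Since
$w_t(y)\ge\theta y$, the minima defining $w_t$ and $x_t$ exist, and Step~1 is
unchanged. The integration in Step~2 gives
\[
 w_t(y)-w_t(0)=\theta\bigl(y-2\,\E\min\{x_t,y\}\bigr).
\]
Hence $\E x_t\le w_t(0)/(2\theta)<\infty$, and~\eqref{eq:dist} holds.

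Step~3 is unchanged when $c_t$ has a minimizer. Otherwise $c_t$ is decreasing, so
$x_t\ge x_{t-1}$ by~\eqref{eq:greedy}. Then $w_t\ge w_{t-1}$ and dominated
convergence give
\[
 K_t-K_{t-1}\ge\lim_{y\to\infty}\theta\,\E\bigl(|y-x_{t-1}|-|y-x_t|\bigr)
 =\theta\,\E|x_t-x_{t-1}| .
\]
Thus $\theta S\le K_T\le\min w_T$, which together with~\eqref{eq:hit} gives the
competitive bound.

\section{The variant with lookahead in both measures}\label{app:four}

Theorem~4 of~\cite{ABL} asserts that, for some pair of cost functions, every
algorithm has either $R_1'=\Omega(T)$ or an unbounded competitive ratio with
lookahead $1$. Its proof uses two affine functions on a compact interval. It
divides time into segments and assumes that the regret on each segment is
nonnegative, which need not hold.

In fact the two goals are compatible when both measures have lookahead. This is
the phenomenon behind the aggregation results of Blum and Burch~\cite{BB},
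Daniely and Mansour~\cite{DM}, and Zhang et al.~\cite{ZHJL}. We include a direct
proof in their spirit.

\begin{proposition}
For any finite family of nonnegative Lipschitz convex functions on $[0,D]$, with
norm $|\cdot|$, there is a deterministic online algorithm with $R_1'=O(\sqrt T)$
and $C_1\le(4D+\frac52)\OPT^1$ for all $T$.
\end{proposition}

\begin{proof}
We combine two online paths that start at $0$. Let $a_t=\E x_t$ be the mean of RBG
with $\theta=1$. Let $b_t$ be the point played in round $t$ by projected online
gradient descent with step sizes $1/\sqrt t$. Put
$A_t=c_t(a_t)+|a_t-a_{t-1}|$ and $B_t=c_t(b_t)+|b_t-b_{t-1}|$, and let $A$ and
$B$ be their sums up to time $T$.

Theorem~\ref{thm:rbg} and Jensen's inequality give $A\le2\,\OPT^1=O(T)$. For
convex costs with bounded subgradients on a compact interval, this gradient
descent has regret $O(\sqrt T)$~\cite{Z}. Its $t$th step has length
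$O(1/\sqrt t)$, so $B\le\OPT_s+O(\sqrt T)$.

Let $s_t=\sqrt{1+A_1+\dots+A_t}$ and $p_0=0$. Let $p_t$ be the projection of
$p_{t-1}+(A_t-B_t)/s_t$ onto $[0,1]$. After seeing $c_t$, play
$(1-p_t)a_t+p_tb_t$. By convexity and the triangle inequality, round $t$ costs at
most
\[
 (1-p_t)A_t+p_tB_t+D|p_t-p_{t-1}| .
\]
We have $p_t-p_{t-1}\le A_t/s_t\le2(s_t-s_{t-1})$. The total decrease of $p$ is at
most its total increase, so $\sum_t|p_t-p_{t-1}|\le4(s_T-1)$.

For $u\in\{0,1\}$, the optimality condition for the projection gives
\[
 (B_t-A_t)(p_t-u)\le s_t(p_{t-1}-p_t)(p_t-u)
 \le\frac{s_t}{2}\bigl[(p_{t-1}-u)^2-(p_t-u)^2\bigr].
\]
Summation by parts bounds the sum of the right-hand sides by $(u+s_T-1)/2$. Hence
\[
 C_1\le(1-u)A+uB+\frac u2+\Bigl(4D+\frac12\Bigr)(s_T-1).
\]
Taking $u=1$ gives the regret bound, since $s_T=O(\sqrt T)$. Taking $u=0$ gives
the competitive bound, since $s_T-1\le A/2\le\OPT^1$.
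\end{proof}

\end{document}
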